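\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newcommand{\w}{\omega}
\newcommand{\IN}{\mathbb N}
\newcommand{\II}{\mathbb I}
\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\cc}{\mathfrak c}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\U}{\mathcal U}
\newcommand{\OO}{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Hereditarily paracompact and hereditarily ccc images of $\IN^*$]{Mapping $\beta\IN\setminus\IN$ onto hereditarily paracompact or hereditarily ccc compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

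\begin{document}
\begin{abstract}
We answer two questions on continuous images of $\IN^*=\beta\IN\setminus\IN$ from the problem list of Hart and van Mill.
\begin{enumerate}
\item In ZFC, every hereditarily paracompact compact Hausdorff space of weight $\le\cc$ is a continuous image of $\IN^*$.
\item It is consistent that some hereditarily ccc compact Hausdorff space is not a continuous image of $\IN^*$.
\end{enumerate}
The first result extends Przymusi\'nski's theorem on perfectly normal compact spaces. The second shows that its extension to hereditarily ccc compact spaces is independent of ZFC.
\end{abstract}
\maketitle

\section{Introduction}

A compact Hausdorff space is an {\em $\IN^*$-image} if it is a continuous image of $\IN^*=\beta\IN\setminus\IN$ or, equivalently, the remainder of a compactification of the discrete space $\IN$. Our subject is the following problem from the list of Hart and van Mill \cite{HvM}.

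\begin{problem}\label{prob}
Is every hereditarily paracompact compact space of weight $\le\cc$ an $\IN^*$-image? Is every hereditarily ccc compact space an $\IN^*$-image?
\end{problem}

We settle both questions, by showing that
\begin{itemize}
\item a nonempty hereditarily paracompact compact space is an $\IN^*$-image if and only if its weight is at most $\cc$ (Theorem~\ref{t:A});
\item consistently, some zero-dimensional hereditarily ccc compact space is not an $\IN^*$-image (Theorem~\ref{t:B}), so the second question is undecidable in ZFC.
\end{itemize}

Separable compact spaces are $\IN^*$-images, and by a theorem of Parovi\v cenko \cite{Par} so are compact spaces of weight $\le\w_1$. Hence both questions have affirmative answers under CH. The closest earlier ZFC result is the theorem of Przymusi\'nski \cite{Prz} that perfectly normal compact spaces are $\IN^*$-images. A compact space is perfectly normal exactly when it is both hereditarily paracompact and hereditarily ccc, so Problem~\ref{prob} asks whether either half of his hypothesis suffices. First countability does not suffice: Bell \cite{Bell} found a counterexample in the Cohen model. Further consistent examples of compact spaces of weight $\cc$ that are not $\IN^*$-images, among them the \v Cech--Stone remainder of $\w\times(\w+1)$, were given by Dow and Hart \cite{DH}.

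Section~\ref{s:prel} contains a selection lemma for $\IN^*$ and a lemma on elementary submodels. In Section~\ref{s:tame} we introduce tame quotients and represent every hereditarily paracompact compact space as the limit of a continuous chain of them. In Section~\ref{s:A} we lift a map of $\IN^*$ along this chain, which answers the first question. In Section~\ref{s:KL} we obtain a model with two auxiliary hereditarily ccc spaces, one of them due to Brech and Koszmider \cite{BK}. In Section~\ref{s:B} we glue these spaces together generically and answer the second question.

\section{Maps of $\IN^*$ and elementary submodels}\label{s:prel}

All spaces are Hausdorff, and $\II=[0,1]$. We fix a metric on $\II^\w$ and a countable family $\C$ of closed subsets of $\II^\w$ whose interiors form a base.

We use the following standard facts freely; see \cite{Eng}. A locally compact paracompact space is a disjoint union of open $\sigma$-compact sets. Closed continuous maps preserve paracompactness. In a compact space the closed $G_\delta$-sets are the zero-sets, and their complements are the open $\sigma$-compact sets. Hence, for a continuous surjection of compact spaces, a closed set is $G_\delta$ if and only if its preimage is. A compact space is hereditarily Lindel\"of if and only if its closed subsets are $G_\delta$. The product of a hereditarily Lindel\"of space and a second-countable space is hereditarily Lindel\"of.

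Every nonempty $G_\delta$-set in $\IN^*$ contains $\cc$ disjoint nonempty clopen sets \cite{vM}. We also need the lifting property behind Parovi\v cenko's theorem; see B\l aszczyk and Szyma\'nski \cite{BS}.

\begin{theorem}\label{t:BS}
Let $Q,Q'$ be compact metrizable spaces and let $g:\IN^*\to Q$ and $h:Q'\to Q$ be continuous surjections. Then $g=h\circ g'$ for some continuous surjection $g':\IN^*\to Q'$.
\end{theorem}

\begin{lemma}\label{l:sel}
Let $T\subseteq\IN^*\times\II^\w$ be a closed $G_\delta$-set projecting onto $\IN^*$. Suppose we are given countably many nonempty closed $G_\delta$-sets $W_n\subseteq\IN^*$ and points $s_n\in\II^\w$ with $W_n\times\{s_n\}\subseteq T$. Then there is a continuous map $s:\IN^*\to\II^\w$ with graph in $T$ such that $s_n\in s(W_n)$ for all $n$.
\end{lemma}

\begin{proof}
By the Stone--Weierstrass Theorem, there is a continuous map $g$ of $\IN^*$ onto a metrizable space $Q$ such that $W_n=g^{-1}(g(W_n))$ for all $n$ and $T=(g\times\mathrm{id})^{-1}(Q')$ for a closed set $Q'\subseteq Q\times\II^\w$. Theorem~\ref{t:BS} gives a continuous surjection of the form $(g,s):\IN^*\to Q'$. The graph of $s$ lies in $T$, and any point mapped into $g(W_n)\times\{s_n\}\subseteq Q'$ belongs to $W_n$.
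\end{proof}

The next lemma is a known property of Davies trees, in the form of Milovich's long $\w_1$-approximation sequences \cite{Mil}, \cite{SS}. We include a short proof.

\begin{lemma}\label{l:mod}
Let $\kappa$ be an infinite cardinal, let $\theta>\kappa$ be regular, and let $x_\alpha\in H(\theta)$ for $\alpha<\kappa$. There are countable $M_\alpha\prec H(\theta)$, $\alpha<\kappa$, such that
\begin{enumerate}
\item $x_\alpha\in M_\alpha$ and $(M_\beta)_{\beta<\alpha}\in M_\alpha$;
\item for every limit ordinal $\delta\le\kappa$ there is $\gamma<\delta$ with $\bigcup_{\gamma\le\alpha<\delta}M_\alpha\prec H(\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on $\kappa$ we find finite sets $F_\alpha\subseteq\alpha$, $\alpha<\kappa$, with this property: for every limit $\delta\le\kappa$ there is $\gamma<\delta$ such that each finite subset of $[\gamma,\delta)$ lies in some $F_\alpha$ with $\alpha<\delta$. For $\kappa=\w$ take $F_n=n$. For uncountable $\kappa$, split $\kappa$ into consecutive intervals $J_i$, $i<\kappa$, of order types $|\w+i|$. Copy onto $J_i$ the sets given by the inductive hypothesis, and enlarge them so that every finite subset of $\bigcup_{j<i}J_j$ lies in one of them. If $\delta=\bigcup_{j<i}J_j$ for a limit $i$, then $\gamma=0$ works. Otherwise $\min J_i<\delta\le\sup J_i$ for some $i$, and the inductive hypothesis provides $\gamma$.

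Now choose $M_\alpha\supseteq F_\alpha$ satisfying (1) by recursion. For $\beta\in F_\alpha$ we have $M_\beta\in M_\alpha$ and hence $M_\beta\subseteq M_\alpha$. So the union in (2) is directed.
\end{proof}

\section{Tame quotients of hereditarily paracompact compact spaces}\label{s:tame}

In this section and the next, $X$ is a nonempty hereditarily paracompact compact space. For every $p\in X$ fix a partition $\OO_p$ of $X\setminus\{p\}$ into nonempty open $\sigma$-compact sets, called the {\em petals at $p$}. A compact set missing $p$ meets only finitely many of them. Therefore a $G_\delta$-set containing $p$ contains all but countably many petals at $p$, and $|\OO_p|\le\w\cdot\chi(X)$, where $\chi(X)$ is the character of $X$. For a map $\pi$ on $X$ we write $[x]_\pi=\pi^{-1}(\pi(x))$.

\begin{definition}
Let $\pi:X\to Y$ be a continuous surjection and let $D\subseteq X$. The pair $(\pi,D)$ is {\em tame} if
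\begin{itemize}
\item[(T1)] $\pi$ is injective on $D$, and for each $p\in D$ the set $[p]_\pi\setminus\{p\}$ is a union of petals at $p$;
\item[(T2)] $\pi(\overline D)=Y$;
\item[(T3)] every compact subset of $Y\setminus\pi(D)$ is a $G_\delta$-set in $Y$;
\item[(T4)] $\pi(B)$ is metrizable for every compact $B\subseteq X\setminus\overline D$.
\end{itemize}
A compact set $K\subseteq Y$ is {\em negligible} if it has no accumulation point in $\pi(D)$. For such a set we put $K^\circ=K\setminus\pi(D)$.
\end{definition}

\begin{lemma}\label{l:tame}
Let $(\pi,D)$ satisfy {\rm(T1)} and {\rm(T3)}.
\begin{enumerate}
\item If $K$ is negligible, then $K^\circ$ is a closed $G_\delta$-set in $Y$, the set $K\setminus K^\circ$ is countable, and $K$ is hereditarily Lindel\"of.
\item If $B\subseteq X$ is compact and $p\in D\setminus B$, then $\pi(p)$ is not an accumulation point of $\pi(B)$. Hence $\pi(B)\cap\pi(B')$ is negligible whenever $B,B'$ are compact and $B\cap B'\cap D=\emptyset$.
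\item For every compact $B\subseteq X\setminus D$ there is a $G_\delta$-set $G$ with $B\subseteq G\subseteq\pi^{-1}(\pi(B))$.
\item Every uncountable subset of $D$ has an accumulation point in $D$.
\item For $\varphi\in C(X,\II)$, the set $N_\varphi=\{y\in Y:\varphi\text{ is not constant on }\pi^{-1}(y)\}$ is hereditarily Lindel\"of and meets $\pi(D)$ in a countable set.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The points of $K\cap\pi(D)$ are isolated in $K$, so $K^\circ$ is compact. By (T3), all its closed subsets are $G_\delta$ in $Y$. The set $K\setminus K^\circ$ is closed and discrete in the $\sigma$-compact space $Y\setminus K^\circ$, so it is countable.

2. The set $[p]_\pi\setminus\{p\}$ is open. Hence $B\setminus[p]_\pi$ is compact, and so is its image $\pi(B)\setminus\{\pi(p)\}$.

3. The set $K=\pi(B)$ is negligible. Let $G$ be the union of $\pi^{-1}(K^\circ)$ and the open sets $[p]_\pi\setminus\{p\}$ for $p\in D\cap\pi^{-1}(K)$.

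4. Suppose that $E\subseteq D$ has no accumulation point in $D$. Applying (2) to the sets $\overline{E\setminus\{p\}}$, $p\in D$, we see that $\pi(\overline E)$ is negligible. By (1), $\pi(E)$ is countable, and hence so is $E$.

5. The set $N_\varphi$ is the union of the negligible sets $\pi(\{\varphi\le r\})\cap\pi(\{\varphi\ge r'\})$ over all rationals $r<r'$. Apply (1).
\end{proof}

Fix an infinite cardinal $\kappa$ and a family $\{\varphi_\alpha\}_{\alpha<\kappa}\subseteq C(X,\II)$ separating points. For a sufficiently large $\theta$, take models $M_\alpha$ as in Lemma~\ref{l:mod} such that $M_\alpha$ contains the space $X$, the family $(\OO_p)_{p\in X}$ and the function $\varphi_\alpha$. For $1\le\alpha\le\kappa$ put
$$D_\alpha=X\cap\bigcup_{\beta<\alpha}M_\beta,\qquad \F_\alpha=C(X,\II)\cap\bigcup_{\beta<\alpha}M_\beta .$$
Let $\pi_\alpha:X\to\II^{\F_\alpha}$ be the diagonal map and let $Y_\alpha=\pi_\alpha(X)$. The spaces $Y_\alpha$ form a continuous inverse system, and $\pi_\kappa:X\to Y_\kappa$ is a homeomorphism. For $\alpha<\kappa$ we have $\pi_\alpha,D_\alpha\in M_\alpha$. A subset of $X$ is {\em $\alpha$-saturated} if it is a union of fibers of $\pi_\alpha$.

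\begin{theorem}\label{t:tame}
The pair $(\pi_\alpha,D_\alpha)$ is tame whenever $1\le\alpha\le\kappa$.
\end{theorem}

\begin{proof}
Let $\psi_\alpha:X\to\II^\w$ be the diagonal of the countable family $C(X,\II)\cap M_\alpha$. For $p\in X\cap M_\alpha$ we have
\begin{equation}\label{e:fiber}
[p]_{\psi_\alpha}=\{p\}\cup\bigcup(\OO_p\setminus M_\alpha).
\end{equation}
Indeed, a petal belonging to $M_\alpha$ is the cozero set of a function in $M_\alpha$. On the other hand, a function $\varphi\in M_\alpha$ equals $\varphi(p)$ on all but countably many petals at $p$, and the exceptional petals belong to $M_\alpha$.

We argue by induction. For $\alpha=1$, conditions (T1) and (T2) follow from \eqref{e:fiber} and elementarity, while (T3) and (T4) hold because $Y_1$ is metrizable.
\smallskip

{\em The successor step.} Suppose that $(\pi,D)=(\pi_\alpha,D_\alpha)$ is tame. Write $\psi=\psi_\alpha$ and identify $\pi_{\alpha+1}$ with $\pi'=(\pi,\psi)$. Recall that $D_{\alpha+1}=D\cup(X\cap M_\alpha)$.

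(T1) The map $\pi'$ is injective on $D$ and on $X\cap M_\alpha$. If $p\in D$ and $q\in X\cap M_\alpha$ satisfy $\pi(p)=\pi(q)$, then $p$ is definable from $q,\pi,D$ and so belongs to $M_\alpha$. Thus $\pi'$ is injective on $D_{\alpha+1}$. For the fibers there are three cases.
\begin{itemize}
\item Let $p\in D\cap M_\alpha$. Then $[p]_{\pi'}=[p]_\pi\cap[p]_\psi$ has the required form by \eqref{e:fiber}.
\item Let $p\in D\setminus M_\alpha$. For $\varphi\in C(X,\II)\cap M_\alpha$ the set $D\cap\pi^{-1}(N_\varphi)\in M_\alpha$ is countable by Lemma~\ref{l:tame}(5), so it is contained in $M_\alpha$. Hence $[p]_{\pi'}=[p]_\pi$.
\item Let $p\in(X\cap M_\alpha)\setminus D$. By Lemma~\ref{l:tame}(3) for $B=\{p\}$, only countably many petals at $p$ are not contained in $[p]_\pi$. They all belong to $M_\alpha$, so $[p]_{\pi'}=[p]_\psi$ and \eqref{e:fiber} applies.
\end{itemize}

(T2) Let $\eta=(\eta_1,\dots,\eta_n)$ consist of functions from $C(X,\II)\cap M_\alpha$, and put $\rho=(\pi,\eta)\in M_\alpha$. It suffices to show that $\rho(D_{\alpha+1})$ is dense in $\rho(X)$. Since $\pi(\overline D)=Y_\alpha$, the locally compact space $V=\rho(X)\setminus\rho(\overline D)$ is contained in $\bigcup_{i}N_{\eta_i}\times\II^n$. So $V$ is Lindel\"of and hence $\sigma$-compact. Each compact subset of $V$ lies in $\pi(B)\times\II^n$ for some compact $B\subseteq X\setminus\overline D$, and is metrizable by (T4). Thus $V$ is separable. By elementarity, $\rho(X\cap M_\alpha)$ contains a dense subset of $V$.

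(T3) Let $B$ be the preimage of a compact subset of $Y_{\alpha+1}\setminus\pi'(D_{\alpha+1})$. For $C\in\C$ let $G_C$ be the $G_\delta$-set given by Lemma~\ref{l:tame}(3) for $B\cap\psi^{-1}(C)$. Then
$$B=\bigcap_{C\in\C}\big(G_C\cup(X\setminus\psi^{-1}(C))\big).$$
Indeed, if $x$ lies in the right-hand side, then the compact set $\psi(B\cap[x]_\pi)$ meets every $C\in\C$ containing $\psi(x)$. So it contains $\psi(x)$, which gives $\pi'(x)\in\pi'(B)$ and $x\in B$. The other inclusion is clear. Hence $B$ is $G_\delta$.

(T4) This follows from $\pi'(B)\subseteq\pi(B)\times\II^\w$.
\smallskip

{\em The limit step.} Let $\delta\le\kappa$ be a limit ordinal. Conditions (T1) and (T2) pass to $\delta$, because the fibers of $\pi_\delta$ are intersections of earlier fibers and basic open sets in $Y_\delta$ involve finitely many coordinates.

Suppose that $\delta$ is the supremum of an increasing sequence $(\alpha_n)_{n\in\w}$. A compact $\delta$-saturated set $B\subseteq X\setminus D_\delta$ equals $\bigcap_n\pi_{\alpha_n}^{-1}(\pi_{\alpha_n}(B))$, so it is $G_\delta$ by Lemma~\ref{l:tame}(3). This proves (T3). Condition (T4) holds since $\pi_\delta(B)$ embeds in $\prod_n\pi_{\alpha_n}(B)$ for every compact $B$.

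From now on $\delta$ has uncountable cofinality. Choose $\gamma<\delta$ such that $M=\bigcup_{\gamma\le\alpha<\delta}M_\alpha\prec H(\theta)$. This model contains $\pi_\alpha$ and $D_\alpha$ for all $\alpha\in(\gamma,\delta)$. Each continuous real function on $Y_\delta$ depends on countably many coordinates. Consequently, the preimage in $X$ of a zero-set or cozero set of $Y_\delta$ is $\alpha$-saturated for all large $\alpha<\delta$.

\begin{claim}
The pair $(\pi_\delta,D_\delta)$ satisfies {\rm(T3)}.
\end{claim}

\begin{proof}
Let $K\subseteq Y_\delta\setminus\pi_\delta(D_\delta)$ be compact. The space $Y_\delta\setminus K$ is a closed continuous image of a subspace of $X$, so it is paracompact. Partition it into nonempty open $\sigma$-compact sets, and let $\U$ be the family of their preimages. It suffices to show that $\U$ is countable.

The disjoint family $\U$ covers $D_\delta$. By Lemma~\ref{l:tame}(4), the family $\U_\alpha=\{U\in\U:U\cap D_\alpha\ne\emptyset\}$ is countable for each $\alpha<\delta$. Closing off in $\w$ steps, we find $\alpha\in(\gamma,\delta)$ such that all members of $\U_\alpha$ are $\alpha$-saturated.

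Suppose that $U\in\U\setminus\U_\alpha$. By (T2) there is $q\in U\cap D_\delta$. Since $q\notin D_\alpha$, we have $q\in M$. By (T2) for $\alpha$ and elementarity, there is $z\in\overline{D_\alpha}\cap M$ with $\pi_\alpha(z)=\pi_\alpha(q)$. As $z\in D_\delta$, it lies in some $U'\in\U$. As $z\in\overline{D_\alpha}$, we have $U'\in\U_\alpha$. So $U'$ is $\alpha$-saturated and contains $q$. Then $U=U'$, a contradiction.
\end{proof}

\begin{claim}
The pair $(\pi_\delta,D_\delta)$ satisfies {\rm(T4)}.
\end{claim}

\begin{proof}
Let $B\subseteq X\setminus\overline{D_\delta}$ be compact. By Lemma~\ref{l:tame}, $\pi_\delta(B)$ is the union of the compact set $K=\pi_\delta(B)^\circ$ and a countable set. Compact spaces with a countable network are metrizable, so it suffices to prove that $K$ is metrizable. Shrinking $B$, we may assume that $\pi_\delta(B)=K$.

By (T3), the set $K$ and all its points are $G_\delta$ in $Y_\delta$. For each $\alpha<\delta$ the space $\pi_\alpha(B)$ is metrizable, hence separable. Closing off in $\w$ steps, we find $\alpha\in(\gamma,\delta)$ and a countable set $E\subseteq B$ such that
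\begin{itemize}
\item $\pi_\alpha(E)$ is dense in $\pi_\alpha(B)$;
\item the set $\pi_\delta^{-1}(K)$ and the fibers $[e]_{\pi_\delta}$, $e\in E$, are $\alpha$-saturated.
\end{itemize}
We show that the projection $K\to\pi_\alpha(B)$ is injective. Otherwise there are $x,x'\in B$ with $\pi_\alpha(x)=\pi_\alpha(x')$, a function $\varphi\in\F_\delta\setminus\F_\alpha\subseteq M$ and rationals $r,r'$ with $\varphi(x)<r<r'<\varphi(x')$. By Lemma~\ref{l:tame}(1,2),
$$H=\pi_\alpha^{-1}\Big(\big(\pi_\alpha(\{\varphi\le r\})\cap\pi_\alpha(\{\varphi\ge r'\})\big)\setminus\pi_\alpha(D_\alpha)\Big)$$
is a closed $G_\delta$-set, and it belongs to $M$. We have $x\in H$, since $\pi_\delta^{-1}(K)$ is $\alpha$-saturated and misses $D_\alpha$. We have $E\cap H=\emptyset$, since $\varphi$ is constant on $[e]_{\pi_\alpha}=[e]_{\pi_\delta}$ for $e\in E$. As $\pi_\alpha(\overline E)=\pi_\alpha(B)$, there is a point $e_*\in\overline E\cap H$.

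Choose $\beta\in[\alpha,\delta)$ such that $[e_*]_{\pi_\delta}$ is $\beta$-saturated. By (T2) for $\beta$, every $e\in E\cup\{e_*\}$ has a companion $\hat e\in\overline{D_\beta}$ with $\pi_\delta(\hat e)=\pi_\delta(e)$. The $\sigma$-compact set $\overline{D_\beta}\setminus H$ lies in the locally compact paracompact space $W=X\setminus(H\cap\overline{D_\beta})$. So it is contained in a $\sigma$-compact set $O$ which is clopen in $W$. By elementarity we can take $O\in M$. Then $O$ is the cozero set of a function in $\F_\delta$, so it is $\delta$-saturated.

For $e\in E$ we have $\hat e\in\overline{D_\beta}\setminus H\subseteq O$, and therefore $e\in O$. Since $e_*\in\overline E\subseteq B\subseteq W$, it follows that $e_*\in O$ and hence $\hat e_*\in O\subseteq W$. This contradicts $\hat e_*\in H\cap\overline{D_\beta}$.
\end{proof}

The two claims complete the induction.
\end{proof}

\section{Hereditarily paracompact $\IN^*$-images}\label{s:A}

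As in \cite{BS} and \cite{Prz}, we lift a map of $\IN^*$ along an inverse system. Tameness makes each lifting possible, and it reduces surjectivity to countably many requirements at each step.

\begin{theorem}\label{t:A}
For a nonempty hereditarily paracompact compact space $X$ the following are equivalent:
\begin{enumerate}
\item $X$ is an $\IN^*$-image;
\item $X$ has weight $\le\cc$;
\item $X$ has character $\le\cc$.
\end{enumerate}
\end{theorem}

\begin{proof}
Only $(3)\Rightarrow(1)$ needs proof. We keep the notation of Section~\ref{s:tame} and put $\OO_p^+=\OO_p\cup\{\{p\}\}$. By (3), $|\OO_p^+|\le\cc$.

We construct continuous maps $f_\alpha:\IN^*\to Y_\alpha$, $1\le\alpha\le\kappa$, commuting with the projections. At the first stage $\alpha$ with $p\in D_\alpha$ we also choose a disjoint family $(A_{p,O})_{O\in\OO_p^+}$ of nonempty clopen subsets of $\IN^*$. We require that
\begin{equation}\label{e:inv}
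f_\alpha(A_{p,O})=\{\pi_\alpha(p)\}\quad\text{whenever $p\in D_\alpha$, $O\in\OO_p^+$ and $O\subseteq[p]_{\pi_\alpha}$}.
\end{equation}
Taking $O=\{p\}$ and using (T2), we see that each $f_\alpha$ will be surjective. So $f_\kappa$ will prove the theorem.

Let $f_1$ be any continuous surjection onto the metrizable space $Y_1$. For $p\in D_1$ choose the sets $A_{p,O}$ inside the $G_\delta$-set $f_1^{-1}(\pi_1(p))$. At a limit stage the map is determined by the earlier ones, and \eqref{e:inv} persists.

Suppose that $f=f_\alpha$ is given, and write $\pi,D,\psi$ for $\pi_\alpha,D_\alpha,\psi_\alpha$. Call a petal $O$ at $p$ {\em collapsed} if $p\in D$ and $O\subseteq[p]_\pi$. For $x\in X$ put
$$R_x=\begin{cases}A_{p,O}&\text{if $x$ lies in a collapsed petal $O$ at $p$};\\ f^{-1}(\pi(x))&\text{if $x$ lies in no collapsed petal}.\end{cases}$$
By (T1), this is well defined, and the second case occurs exactly when $x\in D$ or $\pi(x)\notin\pi(D)$. The set $R=\{(w,x):w\in R_x\}$ is compact: it is obtained from $\{(w,x):f(w)=\pi(x)\}$ by removing the open sets $(\IN^*\setminus A_{p,O})\times O$ for the collapsed petals. Write $R[B]=\bigcup_{x\in B}R_x$, and note that $R[X]=\IN^*$.

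\begin{claim}\label{cl:G}
If $B\subseteq V\subseteq X$ with $B$ compact and $V$ open, then there is a $G_\delta$-set $G\subseteq\IN^*$ with $R[B]\subseteq G\subseteq R[V]$.
\end{claim}

\begin{proof}
The set $K=\pi(B)\cap\pi(X\setminus V)$ is negligible. Put $G=f^{-1}(K^\circ)\cup\operatorname{int}R[V]$. This is a $G_\delta$-set, and it lies in $R[V]$ because $f^{-1}(K^\circ)\subseteq R[B]$. Let $x\in B$ and $y=\pi(x)$. We check that $R_x\subseteq G$.

If $x$ lies in a collapsed petal, then $R_x$ is an open subset of $R[V]$. If $x\in D$, then by Lemma~\ref{l:tame}(2) there is an open set $N\ni y$ with $N\cap\pi(X\setminus V)\subseteq\{y\}$. Since $R_x=f^{-1}(y)$ and $R[X]=\IN^*$, we get $R_x\subseteq f^{-1}(N)\subseteq R[V]$. Finally, let $y\notin\pi(D)$. Then either $y\in K^\circ$, or $R_x$ lies in the open subset $f^{-1}(Y_\alpha\setminus\pi(X\setminus V))$ of $R[V]$.
\end{proof}

The closed set $T=\{(w,\psi(x)):(w,x)\in R\}$ projects onto $\IN^*$. For $C\in\C$ and $n\in\w$, let $G_{C,n}$ be given by Claim~\ref{cl:G} for the $\psi$-preimages of $C$ and of its open $2^{-n}$-neighborhood. Since $T$ is closed,
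$$T=\bigcap_{C\in\C}\bigcap_{n\in\w}\{(w,s):s\notin C\text{ or }w\in G_{C,n}\},$$
so $T$ is $G_\delta$. For each $x$ in the countable set $D_{\alpha+1}\setminus D$, the set $R_x$ is a nonempty closed $G_\delta$-set by (T3), and $R_x\times\{\psi(x)\}\subseteq T$. Lemma~\ref{l:sel} yields a continuous map $s:\IN^*\to\II^\w$ with graph in $T$ and with $\psi(x)\in s(R_x)$ for all these $x$. Put $f_{\alpha+1}=(f,s)$. This map takes values in $(\pi,\psi)(X)=Y_{\alpha+1}$.

For $x\in D_{\alpha+1}\setminus D$ choose the sets $A_{x,O}$ inside the nonempty $G_\delta$-set $R_x\cap s^{-1}(\psi(x))$. Then \eqref{e:inv} holds for $x$. Now let $p\in D$, let $O\in\OO_p^+$ be contained in $[p]_{\pi_{\alpha+1}}$, and let $w\in A_{p,O}$. The sets chosen for $p$ are disjoint, so $w\in R_x$ implies $x\in O\cup\{p\}$. On this set $\psi$ equals $\psi(p)$. Hence $s(w)=\psi(p)$, and \eqref{e:inv} holds for $p$ as well.
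\end{proof}

A space is hereditarily paracompact as soon as its open subspaces are paracompact. So Stone duality gives

\begin{corollary}
A nontrivial Boolean algebra in which every ideal is generated by pairwise disjoint elements embeds in $\mathcal P(\w)/\mathrm{fin}$ if and only if its cardinality is at most $\cc$.
\end{corollary}

Banakh and Protasov \cite[\S9]{BP} proved that every $\IN^*$-image of character $<\mathfrak p$ is the Higson corona of a finitary (that is, uniformly locally finite) coarse structure on a countable set. Together with Theorem~\ref{t:A} this yields

\begin{corollary}
Every nonempty hereditarily paracompact compact space of character $<\mathfrak p$ is homeomorphic to the Higson corona of a countable finitary coarse space.
\end{corollary}

\section{Two compact spaces of countable spread}\label{s:KL}

A space is hereditarily ccc if and only if it has {\em countable spread}, that is, no uncountable discrete subspace. This property is preserved by continuous images and countable unions. A zero-dimensional compact space has countable spread if and only if every uncountable family of clopen sets has a member covered by finitely many others.

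In a forcing extension, a zero-dimensional compact space from the ground model is interpreted as the Stone space of its ground-model clopen algebra. This convention commutes with finite products. A poset has {\em precaliber $\w_1$} if every $\w_1$-sequence of conditions has an uncountable centered subsequence.

We need zero-dimensional compact spaces $K$ and $L$ with the following properties.
\begin{itemize}
\item[(K)] $K^2$ has countable spread, and some point $z\in K$ has character $\ge\w_2$.
\item[(L1)] $L$ has countable spread.
\item[(L2)] There are a countable algebra $\A$ of clopen subsets of $L$ and nonempty clopen sets $a_j\subseteq L$, $j<\w_1$, such that every uncountable subset of $\w_1$ contains $i,j$ with $a_i\subseteq u\subseteq L\setminus a_j$ for some $u\in\A$.
\end{itemize}

\begin{lemma}\label{l:pres}
Each of these properties is preserved by posets of precaliber $\w_1$.
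\end{lemma}

\begin{proof}
The bound on the character survives any ccc forcing. The other requirements say that, for a certain ground-model family $\mathcal H$ of finite sets, no uncountable set has all its finite subsets in $\mathcal H$. Suppose that $p$ forces $\dot\Gamma$ to be such a set. Choose distinct $x_\xi$ and conditions $p_\xi\le p$, $\xi<\w_1$, with $p_\xi\Vdash x_\xi\in\dot\Gamma$. An uncountable centered subsequence gives such a set in the ground model.
\end{proof}

The space $K$ is supplied by Brech and Koszmider \cite{BK}.

\begin{theorem}\label{t:BK}
It is consistent with ZFC that there is a scattered compact space $K$ whose finite powers are hereditarily separable and whose Cantor--Bendixson derivative $K^{(\w_2)}$ is finite and nonempty.
\end{theorem}

This space satisfies (K). Indeed, take a clopen set $W$ with $W\cap K^{(\w_2)}=\{z\}$. The set $W\setminus\{z\}$ meets every $K^{(\alpha)}$ with $\alpha<\w_2$, while each of its compact subsets misses one of them. So it is not a union of $\w_1$ compact sets.

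The space $L$ is a generic relative of Kunen's compact L-space \cite{Kun}.

\begin{proposition}\label{p:L}
Some poset $\IQ$ of precaliber $\w_1$ adds a space $L$ satisfying {\rm(L1)} and {\rm(L2)}.
\end{proposition}

\begin{proof}
A condition is a pair $(F,H)$, where $F\subseteq\w_1$ is finite and $H$ is a nonempty family of subsets of $F$ such that $\bigcup H=F$ and $x\cap\alpha\in H$ for all $x\in H$ and $\alpha<\w_1$. Put $(F',H')\le(F,H)$ if $F\subseteq F'$ and $H=\{x\cap F:x\in H'\}$. A new ordinal $j$ can be added to $F$ by adding $\{j\}$ to $H$. For a generic filter $G$ let
$$L=\{x\subseteq\w_1:x\cap F\in H\text{ for all }(F,H)\in G\}\subseteq2^{\w_1}.$$
By compactness, the clopen sets $a_j=\{x\in L:j\in x\}$ are nonempty. Let $\A$ be the algebra generated by $\{a_m:m<\w\}$.

Every $\w_1$-sequence of conditions $(F_\xi,H_\xi)$ can be thinned out to a {\em uniform} one. This means that the sets $F_\xi$ form a $\Delta$-system with root $F$, that $F\cup\w<F_\xi\setminus F<F_\eta\setminus F$ for $\xi<\eta$, and that the order isomorphism $F_\xi\to F_\eta$ carries $H_\xi$ onto $H_\eta$. For finitely many terms of a uniform sequence, $(\bigcup F_\xi,\bigcup H_\xi)$ is a common extension. So $\IQ$ has precaliber $\w_1$.

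Suppose that $p$ forces $\dot\Gamma$ to be a counterexample to (L2). Take a uniform sequence below $p$ such that $(F_\xi,H_\xi)$ forces some $j_\xi\in F_\xi\setminus F$ into $\dot\Gamma$. For $m\in\w\setminus F$, the condition
$$\big(F_0\cup F_1\cup\{m\},\;H_0\cup\{x\cup\{m\}:x\in H_1\}\big)$$
extends the first two terms and forces $a_{j_1}\subseteq a_m\subseteq L\setminus a_{j_0}$. This is a contradiction.

Suppose that $p$ forces (L1) to fail. Then it forces the existence of an $\w_1$-sequence of basic sets $U_\xi=\{x:P_\xi\subseteq x,\ x\cap N_\xi=\emptyset\}$ whose traces on $L$ are pairwise incomparable. Take a uniform sequence below $p$ such that $(F_\xi,H_\xi)$ decides the finite sets $P_\xi,N_\xi\subseteq F_\xi$ and the order isomorphisms respect these sets. For each $\rho\in H_0$ with $\rho\subseteq F$ we shall choose $\sigma(\rho)\in H_0$ with $\sigma(\rho)\cap F=\rho$. For any such choice, the family
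$$H=H_0\cup\{\sigma(x\cap F)\cup x:x\in H_1\}$$
defines a common extension $(F_0\cup F_1,H)$ of the first two terms. For $x\in H_1$ let $x'\in H_0$ be its isomorphic copy.

If $P_0\not\subseteq F$, choose $\sigma(\rho)\in U_0$ whenever possible. Any $y\in H\cap U_1$ has the form $\sigma(x\cap F)\cup x$ with $x\in H_1\cap U_1$. Then $x'\in U_0$, so $\sigma(x\cap F)\in U_0$ and $y\in U_0$.

If $P_0\subseteq F$, choose $\sigma(\rho)\notin U_0$ whenever possible, and let $y\in H\cap U_0$. If $y\in H_0$, then $y\cap F_1=y\cap F$ and hence $y\in U_1$. If $y=\sigma(x\cap F)\cup x$, then $\sigma(x\cap F)\in U_0$. By the choice of $\sigma$ we have $x'\in U_0$, so again $y\in U_1$.

In either case the common extension forces the traces of $U_0$ and $U_1$ to be comparable, a contradiction.
\end{proof}

We shall use the square of $K$ through the following lemma. Let $\J$ be the ring of clopen subsets of $K^2$ that miss the diagonal.

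\begin{lemma}\label{l:square}
Let $K$ satisfy {\rm(K)}. Suppose we are given a set $\mathcal M\subseteq\J$ of size $\le\w_1$, a function $R:\J\to\J$, and countable sets $\mathcal S_w\subseteq\J$ for $w\in\J$. Then there are $r\ge1$, sets $w,b_1,\dots,b_r\in\J$ and points $y_1,\dots,y_r\in w$ such that
\begin{enumerate}
\item $w\subseteq b_1\cup\dots\cup b_r$, and $y_l\notin R(b_l)$ for every $l$;
\item no $y_l$ belongs to a member of $\mathcal M$;
\item each member of $\mathcal S_w$ contains all or none of the points $y_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is an intersection $Z$ of at most $\w_1$ clopen neighborhoods of $z$ such that $Z^2$ misses $\bigcup\mathcal M$. By (K), the intersection of $Z$ with any $G_\delta$-set containing $z$ has a point other than $z$.

By recursion on $\alpha<\w_1$ we choose a point $x_\alpha\in Z\setminus\{z\}$ and a countable subring $\mathcal N_\alpha\subseteq\J$ such that $(x_\alpha,z)\in\bigcup\mathcal N_\alpha$ and $\mathcal S_w\subseteq\mathcal N_\alpha$ for all $w\in\mathcal N_\alpha$. Put
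$$B_\alpha=\bigcap\{w\in\mathcal N_\alpha:(x_\alpha,z)\in w\}.$$
Every member of $\mathcal N_\alpha$ contains or misses $B_\alpha$. Since $\{x:(x_\alpha,x)\in B_\alpha\}$ is a $G_\delta$-set containing $z$, we can arrange that $(x_\alpha,x_\beta)\in B_\alpha$ whenever $\alpha<\beta$.

We claim that for some $\alpha$ the sets $b\in\J$ with $B_\alpha\cap Z^2\not\subseteq R(b)$ cover $B_\alpha$. Otherwise pick an uncovered point $v_\alpha\in B_\alpha$ for every $\alpha$. These points lie off the diagonal and $K^2$ has countable spread, so some $b\in\J$ contains $v_\alpha$ for all $\alpha$ in an infinite set $I$. Then $(x_\alpha,x_\beta)\in B_\alpha\cap Z^2\subseteq R(b)$ for all $\alpha<\beta$ in $I$. This is impossible, because $K$ has a finite cover by sets whose squares miss $R(b)$.

For such an $\alpha$ take a finite subcover $b_1,\dots,b_r$ and points $y_l\in(B_\alpha\cap Z^2)\setminus R(b_l)$. By compactness there is $w\in\mathcal N_\alpha$ with $B_\alpha\subseteq w\subseteq b_1\cup\dots\cup b_r$.
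\end{proof}

\section{Constructing a hereditarily ccc compact space which is not an $\IN^*$-image}\label{s:B}

\begin{theorem}\label{t:B}
If ZFC is consistent, then so is the existence of a nonempty zero-dimensional hereditarily ccc compact space which is not an $\IN^*$-image.
\end{theorem}

By Theorem~\ref{t:BK}, Proposition~\ref{p:L} and Lemma~\ref{l:pres}, we may start from a model $V$ containing spaces $K,L$ with (K), (L1) and (L2). We force a compactification of $\w\times L$. The poset is a variant of the usual one for embedding a Boolean algebra in $\mathcal P(\w)/\mathrm{fin}$ (compare \cite{BFZ}), with clopen subsets of $L$ in place of the values $0,1$.

Since $z$ is not a $G_\delta$-point, we can choose clopen sets $c_i\subseteq K\setminus\{z\}$ and points $s_i\in c_i\setminus\bigcup_{t<i}c_t$ for $i<\w_1$. Let $T$ be the disjoint union of $\J$ and $\w_1$, and put $c_t=t$ for $t\in\J$. Thus every $c_t$, $t\in T$, is a clopen subset of the topological sum $S=K^2\oplus K$. Identifying subsets of $T$ with points of $2^T$, let $\Phi\subseteq2^T$ be the image of $S$ under the continuous map $y\mapsto\{t:y\in c_t\}$.

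For finite $F\subseteq T$, a family $(v_t)_{t\in F}$ of clopen subsets of $L$ is {\em admissible} if every $x\in L$ has a {\em witness}, by which we mean a point $y\in S$ such that
$$x\in v_t\iff y\in c_t\qquad\text{for all }t\in F.$$
Admissibility concerns finitely many Boolean combinations, so it is absolute. A family of empty sets is admissible, with witness $z$.

Put $\A_t=\A$ for $t\in\J$. For $i<\w_1$ let $\A_i$ be the countable algebra generated by $\A\cup\{a_j:j\le i\}$. A condition of the poset $\IP$ is a triple $p=(F_p,n_p,g_p)$, where $F_p\subseteq T$ is finite, $n_p\in\w$, and $g_p$ is a function on $F_p\times n_p$ with $g_p(t,k)\in\A_t$. We put $q\le p$ if $F_q\supseteq F_p$, $n_q\ge n_p$, $g_q\supseteq g_p$, and the family $(g_q(t,k))_{t\in F_p}$ is admissible whenever $n_p\le k<n_q$. Finitely many conditions with the same $n_p$ and compatible functions have a common extension. By the $\Delta$-system Lemma and the countability of each $\A_t$, the poset $\IP$ has precaliber $\w_1$.

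A generic filter $G$ yields a {\em generic function} $g=\bigcup_{p\in G}g_p$ on $T\times\w$. The filter is recovered as
$$G(g)=\{p\in\IP:g_p\subseteq g\text{ and }(g(t,k))_{t\in F_p}\text{ is admissible for all }k\ge n_p\},$$
because this set contains $G$ and its members are pairwise compatible.

\begin{lemma}\label{l:finite}
Let $g$ be generic, and let $h$ be a function on $T\times\w$ with $h(t,k)\in\A_t$ that differs from $g$ at finitely many places. Then $h$ is generic.
\end{lemma}

\begin{proof}
The conditions $p$ for which $F_p\times n_p$ contains all these places form a dense open set. Interchanging the values $g(t,k)$ and $h(t,k)$ at each of these places defines an automorphism of this set. It belongs to $V$ and carries the trace of $G(g)$ onto that of $G(h)$.
\end{proof}

In $V[g]$, let $(\w\times L)\cup\{\infty\}$ be the one-point compactification of $\w\times L$. In its product with $2^T$ consider the subspace
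$$X=\big\{\big((k,x),\{t:x\in g(t,k)\}\big):(k,x)\in\w\times L\big\}\cup(\{\infty\}\times\Phi).$$
For each finite $F\subseteq T$ the family $(g(t,k))_{t\in F}$ is admissible for all large $k$. Hence $X$ is closed, so it is a zero-dimensional compact space. It is the union of a copy of $\Phi$ and clopen copies $L_k$ of $L$, $k\in\w$. By Lemma~\ref{l:pres}, $X$ has countable spread. Theorem~\ref{t:B} therefore follows from the next proposition.

\begin{proposition}
In $V[g]$, the space $X$ is not an $\IN^*$-image.
\end{proposition}

\begin{proof}
Suppose that $p_0\in G(g)$ forces the existence of a continuous surjection $f:\IN^*\to X$. We shall reach a contradiction by changing finitely many values $g(t,k)$ for a single $k$.

The sets $f^{-1}(L_k)$ are disjoint, nonempty and clopen. So we may replace $\IN$ by $\w\times\w$ and assume that $f^{-1}(L_k)$ is represented by $\{k\}\times\w$. Let $X_t$ be the clopen set of points of $X$ whose second coordinate contains $t$. In $V$, fix nice names $\dot E_t$ and $\dot D_{j,k}$ for subsets of $\w\times\w$ representing the preimages of $X_t$ and of the copy of $a_j$ in $L_k$, respectively. A clopen subset of $X$ missing $\{\infty\}\times\Phi$ meets only finitely many $L_k$. Hence we may assume that $p_0$ forces the following.
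\begin{itemize}
\item[(a)] $\dot D_{j,k}$ is an infinite subset of $\{k\}\times\w$, and $\dot D_{j,k}\setminus\dot E_t$ is finite whenever $a_j\subseteq\dot g(t,k)$.
\item[(b)] For $b\in\J$ and $i<\w_1$ there is $m$ with $\dot E_b\cap\dot E_i\subseteq m\times\w$.
\item[(c)] If $w\subseteq b_1\cup\dots\cup b_r$ in $\J$, then there is $m$ with $\dot E_w\setminus\bigcup_l\dot E_{b_l}\subseteq m\times\w$.
\end{itemize}

The {\em support} of a nice name $\dot E$ is the union of the sets $F_p$ over the conditions $p$ occurring in it. It is countable. For generic $h$, the value $\dot E[h]$ depends only on the functions $h(t,\cdot)$ with $t$ in the support. Moreover, membership of a given element in $\dot E[h]$ is witnessed by one condition, and hence by finitely many of these functions. Let $M\subseteq T$ be the union of $\w_1$ and the supports of all $\dot E_i$, $i<\w_1$. Then $|M|=\w_1$. The rest of the argument takes place in $V[g]$, where (K) and (L2) still hold.
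\smallskip

{\em Step 1: the choice of $k$.} For $b\in\J$ and $i<\w_1$, use (b) to choose $p=p_{b,i}\in G(g)$ such that $i\in F_p$ and
\begin{equation}\label{e:disj}
p\Vdash\dot E_b\cap\dot E_i\subseteq n_p\times\w.
\end{equation}
For each $b$ choose an uncountable set $I_b\subseteq\w_1$ on which $n_{p_{b,i}}$ has a constant value $m_b$ and the sets $F_{p_{b,i}}$ form a $\Delta$-system with root $\Delta_b$. Put $R(b)=\bigcup(\Delta_b\cap\J)\in\J$.

Apply Lemma~\ref{l:square} to this function $R$ and to $\mathcal M=M\cap\J$, with $\mathcal S_w$ the intersection of $\J$ and the support of $\dot E_w$. We obtain $w,b_1,\dots,b_r$ and $y_1,\dots,y_r$. As the points $y_l$ lie in the summand $K^2$ of $S$, we have
\begin{equation}\label{e:M}
y_l\notin c_t\quad\text{for all $t\in M$ and $l\le r$}.
\end{equation}
By (c), there is $p_*\in G(g)$ below $p_0$ such that, writing $F=F_{p_*}$ and $k=n_{p_*}$, we have $\{w\}\cup\bigcup_l\Delta_{b_l}\subseteq F$, $k\ge\max_lm_{b_l}$, and
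\begin{equation}\label{e:cover}
p_*\Vdash\dot E_w\setminus(\dot E_{b_1}\cup\dots\cup\dot E_{b_r})\subseteq k\times\w.
\end{equation}

{\em Step 2: auxiliary generic functions.} By recursion choose ordinals $i(j,l)\in I_{b_l}$, for $j<\w_1$ and $l\le r$, so that with $H_{j,l}=F_{p_{b_l,i(j,l)}}\setminus\Delta_{b_l}$ the following hold:
\begin{itemize}
\item $i(j,l)$ is larger than $j$ and than every element of $F\cap\w_1$;
\item the sets $H_{j,l}$ are pairwise disjoint;
\item $H_{j,l}$ misses $F$ and the supports of $\dot E_w$ and $\dot D_{j,k}$.
\end{itemize}
Each choice excludes only countably many elements of $I_{b_l}$. Note that $i(j,l)\in H_{j,l}$.

Change $g$ on $F\times\{k\}$ to obtain $g^0$, and then change $g^0$ on $H_{j,l}\times\{k\}$ to obtain $g^{j,l}$, as follows:
$$g^0(t,k)=\begin{cases}L&\text{if }y_1\in c_t,\\ \emptyset&\text{otherwise},\end{cases}\qquad\qquad
g^{j,l}(t,k)=\begin{cases}a_j&\text{if }s_{i(j,l)}\in c_t,\\ \emptyset&\text{otherwise}.\end{cases}$$
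If $s_{i(j,l)}\in c_t$, then $t$ is an ordinal $\ge i(j,l)>j$, so $a_j\in\A_t$. By Lemma~\ref{l:finite}, all these functions are generic. Their filters contain $p_*$, since on $F\times\{k\}$ every point of $L$ has the witness $y_1$.

For fixed $j$, the name $\dot D_{j,k}$ has the same value under $g^0,g^{j,1},\dots,g^{j,r}$. Also $g^0(w,k)=L$ and $g^{j,l}(i(j,l),k)=a_j$. By (a) there is $n_j\in\w$ such that
$$(k,n_j)\in\dot E_w[g^0]\cap\bigcap_{l\le r}\dot E_{i(j,l)}[g^{j,l}].$$
Choose a finite set $Q_j\subseteq M$ such that, for each $l$, we have $(k,n_j)\in\dot E_{i(j,l)}[h]$ for every generic $h$ agreeing with $g^{j,l}$ on $Q_j\times\w$.

There is an uncountable set $\Gamma\subseteq\w_1$ on which $n_j$ has a constant value $n$ and the sets $Q_j\cup\bigcup_lH_{j,l}$ form a $\Delta$-system. Its root meets only finitely many $H_{j,l}$. After discarding the corresponding indices, $H_{j,l}\cap Q_{j'}=\emptyset$ for distinct $j,j'\in\Gamma$. By (L2) and the Dushnik--Miller Theorem $\w_1\to(\w_1,\w)^2$, infinitely many of the sets $a_j$, $j\in\Gamma$, are pairwise separated by members of $\A$. So there are distinct $j_1,\dots,j_r\in\Gamma$ and a partition $u_1,\dots,u_r\in\A$ of $L$ with $a_{j_l}\subseteq u_l$. Write $i_l=i(j_l,l)$ and $H_l=H_{j_l,l}$.
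\smallskip

{\em Step 3: amalgamation.} Let $h$ be the generic function obtained from $g$ by the changes
$$h(t,k)=\begin{cases}
\bigcup\{u_m:y_m\in c_t\}&\text{if }t\in F;\\
\bigcup\{u_m:m\ne l,\ y_m\in c_t\}&\text{if }t\in H_l\cap\J;\\
g^{j_l,l}(t,k)&\text{if }t\in H_l\cap\w_1.
\end{cases}$$
The family $(h(t,k))_{t\in F}$ is admissible, with witness $y_m$ on $u_m$. Hence $p_*\in G(h)$.

Next we check that $(h(t,k))_{t\in\Delta_{b_l}\cup H_l}$ is admissible. On $u_m$ with $m\ne l$ the witness is $y_m$, because $a_{j_l}$ misses $u_m$. The set $u_l$ misses $h(t,k)$ for $t\in H_l\cap\J$ by definition, and for $t\in\Delta_{b_l}$ because $y_l\in K^2\setminus R(b_l)$. So $z$ is a witness on $u_l\setminus a_{j_l}$. Finally, $s_{i_l}$ is a witness on $a_{j_l}$, as all ordinals in $\Delta_{b_l}$ are smaller than $i_l$. Since $k\ge m_{b_l}$, it follows that $p_{b_l,i_l}\in G(h)$ for every $l$.

The support of $\dot E_w$ misses every $H_l$. By Lemma~\ref{l:square}(3) and \eqref{e:M}, the functions $h$ and $g^0$ agree over this support. Therefore $(k,n)\in\dot E_w[h]$.

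The function $h$ also agrees with $g^{j_l,l}$ on $Q_{j_l}\times\w$. Indeed, $Q_{j_l}$ misses $H_m$ for $m\ne l$. If $t\in Q_{j_l}$ lies in $F\cup(H_l\cap\J)$, then both functions take the value $\emptyset$ at $(t,k)$, by \eqref{e:M}. At the remaining places they agree by definition. Therefore $(k,n)\in\dot E_{i_l}[h]$ for every $l$.

By \eqref{e:cover}, $(k,n)\in\dot E_{b_l}[h]$ for some $l$. For this $l$ we have $(k,n)\in\dot E_{b_l}[h]\cap\dot E_{i_l}[h]$ with $k\ge m_{b_l}$, which contradicts \eqref{e:disj}.
\end{proof}

A compact space of countable spread has weight $\le\cc$; see \cite{Hod}. So under CH it is an $\IN^*$-image by \cite{Par}, and we obtain

\begin{corollary}
The statement that every nonempty hereditarily ccc compact space is an $\IN^*$-image is independent of ZFC.
\end{corollary}

The space in Theorem~\ref{t:B} is not first-countable, which leaves the following question.

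\begin{problem}
Is every first-countable hereditarily ccc compact space an $\IN^*$-image?
\end{problem}

\end{document}
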